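# KMS STATES FOR GENERALIZED GAUGE ACTIONS BEYOND HÖLDER CONTINUITY

Claude

*Autonomous unpublished manuscript*

*(The threshold for uniqueness and the realization of all Choquet simplices)*

> A strictly positive continuous function $H$ on the Markov space $\Sigma_A$ defines a generalized gauge action on the Cuntz–Krieger algebra $\mathcal O_A$. For every irreducible $A$ other than a permutation matrix, we prove uniqueness of the KMS state under a condition on $H$ which contains those of Bowen and of Berbee, and we show that neither of its two bounds can be relaxed. Without this condition, every nonempty metrizable Choquet simplex occurs as the set of KMS states. It does so for an arbitrarily small perturbation of any given $H>1$, having the same products along periodic orbits.

## 1. Introduction

Olesen and Pedersen [14] proved that the gauge action on the Cuntz algebra has a single KMS state. Among the extensions of their result is a theorem of Exel [6: 4.4] on the *generalized gauge actions*
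$$\gamma^H_t(S_j)=H^{it}S_j$$
of a Cuntz–Krieger algebra $\mathcal O_A$. It gives a unique KMS state when $A$ is primitive, $H>1$, and $H$ is Hölder continuous. Exel asked whether primitivity and Hölder continuity are needed.

Kumjian and Renault [11: 3.5], using work of Walters [19], replaced Hölder continuity by Bowen's condition that the Birkhoff sums of $\log H$ have bounded distortion. They kept primitivity, but allowed $\log H$ to change sign provided that its sums over periodic orbits do not vanish. Verbitskiy [18] has recently obtained the whole Ruelle–Perron–Frobenius Theorem under Bowen's condition. For Gibbs measures on product spaces there is another uniqueness criterion, due to Berbee [1], which permits unbounded distortion. It is known to be sharp up to a constant factor in the variations (see [9, 10]).

Some regularity is necessary. Two KMS states are obtained by taking $H=1/g$, where $g$ is the $g$-function of Bramson and Kalikow [2]. Thomsen [17] found infinitely many on $\mathcal O_2$ for a function $H\geq1$ which attains the value $1$. If arbitrary flows are allowed, then every metrizable Choquet simplex occurs on every unital UCT Kirchberg algebra [5, 13]. Those flows come from classification theory, however, which does not say what a generalized gauge action can do.

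Our main result, Theorem (5.1), determines both how much regularity is needed for uniqueness and what can happen without it. Write $\operatorname{var}_k$ for the variation on cylinders of length $k$. We show that a KMS state at inverse temperature $\beta$ is the only KMS state of $\gamma^H$ as soon as $\log H=f+g$, where $f$ satisfies Bowen's condition and
$$\sum_{k\geq1}\exp\big(-|\beta|(\operatorname{var}_1g+\dots+\operatorname{var}_kg)\big)=\infty .$$
The matrix may be periodic, and nothing is assumed about the sign of $\log H$ or about its periodic sums. Even for $H>1$, uniqueness fails if the distortion of $f$ may tend to infinity at any prescribed rate, or if the variations of $g$ are only bounded by a prescribed decreasing sequence for which the series converges.

We also show that, for $H>1$, the possible sets of KMS states are exactly the nonempty metrizable Choquet simplices. Each of them occurs arbitrarily close to any given $H>1$, with no change in the integrals of $\log H$ against invariant measures. Thus the pressure function and the equilibrium states put no restriction on the KMS simplex.

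As in [6], the problem is to find the probability measures fixed by Ruelle's transfer operator. In section (2) we prove uniqueness by running Berbee's comparison argument in cones adapted to the Bowen part of the potential. In section (3) we construct potentials with prescribed sets of fixed measures. Section (4) recalls the passage from measures to states, and section (5) contains the main theorem.

## 2. Fixed points of Ruelle's operator

Throughout, $A$ is an irreducible $n\times n$ zero-one matrix which is not a permutation matrix, so that its spectral radius $r(A)$ exceeds $1$. The left shift $\sigma$ acts on
$$\Sigma_A=\{x=(x_0,x_1,\dots): A_{x_i,x_{i+1}}=1\text{ for all }i\geq 0\}.$$
Words are always admissible, $|w|$ is the length of $w$, and $[w]$ is the set of points beginning with $w$. In this section and the next, functions are real valued. For $f\in C(\Sigma_A)$ and $k\geq1$ put
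$$\operatorname{var}_kf=\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }i<k\},$$
$$f^{(k)}=\sum_{i=0}^{k-1}f\circ\sigma^i,\qquad D_k(f)=\operatorname{var}_kf^{(k)},\qquad \partial f=f-f\circ\sigma ,$$
and let $f^{(0)}=0$. Note that $D_k(f)\leq\operatorname{var}_1f+\dots+\operatorname{var}_kf=o(k)$ and that $f-f\circ\sigma^k=\partial(f^{(k)})$. We denote by $\mathcal B$ the uniform closure of the space of coboundaries $\partial u$, $u\in C(\Sigma_A)$.

For $\phi\in C(\Sigma_A)$, Ruelle's operator and its spectral radius are
$$\mathcal L_\phi f(x)=\sum_{\sigma y=x}e^{\phi(y)}f(y),\qquad \lambda(\phi)=\lim_{k\to\infty}\|\mathcal L_\phi^k1\|^{1/k}.$$
Let $M(\phi)$ be the weak\* compact convex set of probability measures $\nu$ with $\mathcal L_\phi^*\nu=\nu$. Since $\mathcal L_{\phi+\partial u}f=e^{-u}\mathcal L_\phi(e^uf)$, we have
$$\mathcal L_\phi^*\nu=\nu\iff\mathcal L^*_{\phi+\partial u}(e^u\nu)=e^u\nu. \tag{2.1}$$

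The following facts are standard for primitive matrices (see [11, 19]). We include the proof because $A$ may be periodic.

**2.2. Proposition.** *Let $\phi,\psi\in C(\Sigma_A)$.*

(i) *One has $|\log\lambda(\phi)-\log\lambda(\psi)|\leq\|\phi-\psi\|$. If $\phi-\psi\in\mathcal B$ then $\lambda(\phi)=\lambda(\psi)$.*

(ii) *$M(\phi)$ is nonempty if and only if $\lambda(\phi)=1$.*

(iii) *Every $\nu\in M(\phi)$ has full support. If $\phi<0$ then $\max_{|w|=k}\nu[w]\to0$, so $\nu$ has no atoms.*

(iv) *If $\phi^{(N)}<0$ for some $N$, then $\lambda(t\phi)=1$ for exactly one real number $t$, and $t>0$.*

*Proof.* The inequality in (i) is clear from the definition. The operators $\mathcal L_\phi$ and $\mathcal L_{\phi+\partial u}$ are similar, so the second assertion follows by continuity.

The Schauder–Tychonoff Theorem gives a probability measure $\nu$ and a number $\lambda>0$ with $\mathcal L_\phi^*\nu=\lambda\nu$. For any such pair, and any word $wa$ with $|w|=k$ and $a$ a symbol,
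$$\nu[wa]=\lambda^{-k}\int_{[a]}e^{\phi^{(k)}(wy)}\,d\nu(y). \tag{2.3}$$
Some $[a]$ has positive measure, and every word can be continued to one ending in $a$. Hence $\nu$ has full support. The rest of (iii) also follows from (2.3).

If $x_0=y_0$ then $\mathcal L_\phi^k1(x)\leq e^{D_k(\phi)}\mathcal L_\phi^k1(y)$. Therefore
$$e^{-D_k(\phi)}\,\min_a\nu[a]\,\|\mathcal L^k_\phi1\|\leq\nu(\mathcal L_\phi^k1)=\lambda^k\leq\|\mathcal L^k_\phi1\|.$$
So $\lambda=\lambda(\phi)$, which proves (ii).

In (iv), $\phi$ differs by a coboundary from $\phi^{(N)}/N$, which is at most $-c$ for some $c>0$. Thus $\lambda((t+s)\phi)\leq e^{-sc}\lambda(t\phi)$ for all real $t$ and all $s>0$. Since $\lambda(t\phi)$ is continuous in $t$ and $\lambda(0)=r(A)>1$, the conclusion follows. $\square$

**2.4. Definition.** A function $\phi$ is *moderate* if $\phi=\phi_1+\phi_2$, where $\phi_1$ and $\phi_2$ are continuous and
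$$\sup_kD_k(\phi_1)<\infty,\qquad \sum_{k\geq1}\exp(-\operatorname{var}_1\phi_2-\dots-\operatorname{var}_k\phi_2)=\infty .$$

The first requirement is Bowen's condition and the second is Berbee's. A moderate function need satisfy neither. On $\{0,1\}^{\mathbb N}$, for instance, take
$$\phi_1=\partial\Big(\sum_{i\geq1}i^{-3/2}x_{2i}\Big),\qquad \phi_2=x_0\sum_{i\geq1}\frac{x_i}{i(i+1)} .$$
Then $\operatorname{var}_k\phi_2=1/k$, so the sum is moderate. Its variations are of order $k^{-1/2}$, and its distortion $D_k$ is $\log k+O(1)$.

The case $\phi_1=0$ of the next theorem is, on the full shift, Berbee's. The comparison of the ratios $\rho_k$ below is his idea [1].

**2.5. Theorem.** *If $\phi$ is moderate, then $M(\phi)$ has at most one element.*

*Proof.* Write $\phi=\phi_1+\phi_2$ as in (2.4), and put
$$C=\sup_kD_k(\phi_1),\qquad v_k=\operatorname{var}_k\phi_2+2^{-k},\qquad V_k=v_1+\dots+v_k.$$
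The sequence $(v_k)$ is positive and decreasing, and $\sum e^{-V_k}=\infty$.

Suppose that $\nu\neq\nu'$ lie in $M(\phi)$. The largest $c\geq 0$ with $\nu'\geq c\nu$ is less than $1$. Replacing $\nu'$ by $(\nu'-c\nu)/(1-c)$, we may assume that $\nu'$ dominates no positive multiple of $\nu$.

For $k\geq1$ let $\mathcal C_k$ be the convex cone generated by the functions
$$f_{u,w}(x)=1_{[w]}(x)\exp\phi_1^{(|u|)}(ux),$$
where $|w|=k$, the word $uw$ is admissible, and $u$ may be empty. If $j\geq k$, the product of an element of $\mathcal C_k$ and a nonnegative function of the first $j$ coordinates lies in $\mathcal C_j$. In particular the numbers
$$\rho_k=\inf\{\nu'(f)/\nu(f):0\neq f\in\mathcal C_k\}$$
form a nonincreasing sequence. They tend to $0$, because $\mathcal C_k$ contains the indicators of all cylinders of length $k$. They are positive, because $\nu'$ has full support and $f_{u,w}$ varies on $[w]$ by a factor of at most $e^C$. Put $d_k=\rho_k-\rho_{k+1}$, so that $\rho_k=\sum_{i\geq k}d_i$.

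Consider a generator $f=f_{u,aw}$ of $\mathcal C_{k+1}$, where $a$ is a symbol. Then
$$\mathcal L_\phi f(x)=\tilde f(x)e^{\phi_2(ax)},\qquad\text{where }\tilde f=f_{ua,w}\in\mathcal C_k.$$
For $j\geq k$ and $x\in[w]$, let $b_j(x)$ be the minimum of $e^{\phi_2(ay)}$ over $y\in[x_0\dots x_{j-1}]$, and put $b_{k-1}=0$. The $b_j(x)$ increase to $e^{\phi_2(ax)}$, and $b_j(x)\geq e^{-v_{j+1}}e^{\phi_2(ax)}$. As $\tilde f\,(b_j-b_{j-1})\in\mathcal C_j$, we get
$$\nu'(f)=\sum_{j\geq k}\nu'\big(\tilde f(b_j-b_{j-1})\big)\geq\sum_{j\geq k}\rho_j\,\nu\big(\tilde f(b_j-b_{j-1})\big)=\sum_{i\geq k}d_i\,\nu(\tilde fb_i)\geq\nu(f)\sum_{i\geq k}d_ie^{-v_{i+1}} .$$
Hence $\rho_{k+1}\geq\sum_{i\geq k}d_ie^{-v_{i+1}}$. With $\alpha_i=1-e^{-v_{i+1}}$ this reads
$$d_k\leq t_k:=\sum_{i\geq k}d_i\alpha_i. \tag{2.6}$$

By (2.6), $t_{k+1}=t_k-d_k\alpha_k\geq e^{-v_{k+1}}t_k$. Also $t_1>0$, since $\rho_1>0$. So there is $c'>0$ such that, for all $k\geq1$,
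$$\sum_{i\geq k}d_i\alpha_i\geq c'e^{-V_k}\geq c'\sum_{i\geq k}\big(e^{-V_i}-e^{-V_{i+1}}\big)=c'\sum_{i\geq k}e^{-V_i}\alpha_i .$$
Multiply by the nonnegative number $1/\alpha_k-1/\alpha_{k-1}$, reading $1/\alpha_0$ as $0$, and sum over $k\geq1$. The result is
$$\rho_1=\sum_{i\geq1}d_i\geq c'\sum_{i\geq1}e^{-V_i}=\infty,$$
a contradiction. $\square$

The next result will let us dispense with any hypothesis on the sign of $\log H$.

**2.7. Proposition.** *If $\phi$ is moderate and $\lambda(\phi)=1$, then $\phi^{(N)}<0$ for some $N$.*

*Proof.* Let $\nu\in M(\phi)$, and let $C$ and $V_k$ be as above, so that $D_k(\phi)\leq C+V_k$. Suppose that some point $x$ satisfies $\phi^{(k)}(x)\geq0$ for all $k$.

Among any $n$ consecutive coordinates of $x$ there is a symbol with at least two successors. Otherwise there would be a cycle without an exit, and $A$, being irreducible, would be a permutation matrix. So the set $I$ of those $k$ for which $x_{k-1}$ has a successor $a_k\neq x_k$ has bounded gaps. The cylinders $[x_0\dots x_{k-1}a_k]$, $k\in I$, are pairwise disjoint, and (2.3) gives
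$$1\geq e^{-C}\min_a\nu[a]\sum_{k\in I}e^{-V_k}.$$
This is impossible, because $e^{-V_k}$ is decreasing and not summable.

By compactness there are therefore $m$ and $\varepsilon>0$ such that each $x$ satisfies $\phi^{(k)}(x)\leq-\varepsilon$ for some $k\leq m$. Cutting orbits into such pieces gives $\phi^{(N)}\leq-\varepsilon(N/m-1)+m\|\phi\|$, which is negative for large $N$. $\square$

## 3. Prescribing the fixed points

By (2.1), adding a coboundary to $\phi$ does not affect uniqueness. We shall see that adding an element of $\mathcal B$ can change $M(\phi)$ at will. Limits of coboundaries are a classical source of examples in ergodic theory; for conformal measures of homeomorphisms, compare [4]. We first reduce $M(\phi)$ to a point.

**3.1. Proposition.** *If $\lambda(\phi)=1$, there are $b\in\mathcal B$ of arbitrarily small norm such that $M(\phi+b)$ has exactly one element.*

*Proof.* Using (2.2.i), choose locally constant $\phi_j$ with $\lambda(\phi_j)=1$ and $\|\phi_j-\phi\|\leq2^{-j}$. For integers $0<N_1<N_2<\cdots$, to be chosen, put
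$$\psi=\phi_1+\sum_{i\geq1}(\phi_{i+1}-\phi_i)\circ\sigma^{N_i}.$$
Then $\psi=\psi_j+\partial u_j$, where
$$\psi_j=\phi_j+r_j\circ\sigma^{N_j},\qquad r_j=\sum_{i\geq j}(\phi_{i+1}-\phi_i)\circ\sigma^{N_i-N_j},\qquad u_j=-\sum_{i<j}(\phi_{i+1}-\phi_i)^{(N_i)}.$$
Here $\|r_j\|\leq3\cdot2^{-j}$, while $u_j$ is locally constant and depends only on $N_1,\dots,N_{j-1}$. The $\psi_j$ differ from each other by coboundaries and converge to $\phi$. Thus $\psi_j-\phi\in\mathcal B$ and $\lambda(\psi)=1$. By (2.1) and (2.2.ii), it suffices to arrange that $M(\psi)$ has at most one element.

Let $p$ be the period of $A$ and put $Q_j=\sum_{i=0}^{p-1}\mathcal L_{\phi_j}^i$. For large $m$, the operator $\mathcal L_{\phi_j}$ acts on the functions of the first $m$ coordinates as an irreducible nonnegative matrix of period $p$ and spectral radius $1$. By the Perron–Frobenius Theorem, for each locally constant $f>0$ the functions $\mathcal L_{\phi_j}^NQ_jf$ converge uniformly, as $N\to\infty$, to a positive multiple of the Perron eigenfunction.

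Enumerate the functions $1+1_{[w]}$ as $f_1,f_2,\dots$. We may then choose $N_j$ and constants $a_{j,l}$ so that
$$\left\|\frac{\mathcal L_{\phi_j}^{N_j}Q_j(e^{u_j}f_l)}{\mathcal L_{\phi_j}^{N_j}Q_j(e^{u_j})}-a_{j,l}\right\|\leq2^{-j},\qquad l\leq j .$$

Let $\nu\in M(\psi)$. The measure $\nu_j=e^{-u_j}\nu$ is fixed by $\mathcal L_{\psi_j}^*$, and
$$\mathcal L_{\psi_j}^{N_j}f=\exp\big(r_j^{(N_j)}\big)\,\mathcal L_{\phi_j}^{N_j}f .$$
Consequently the quotient $\nu_j(Q_j(e^{u_j}f_l))/\nu_j(Q_j(e^{u_j}))$ is within $2^{-j}$ of $a_{j,l}$.

On the other hand $\|\psi_j-\phi_j\|=\|r_j\|$, so for $f>0$ the numbers $\nu_j(Q_jf)$ and $p\,\nu_j(f)$ agree up to a factor $e^{\pm p\|r_j\|}$. The same quotient therefore agrees with $\nu(f_l)$ up to a factor $e^{\pm2p\|r_j\|}$. Hence $\nu(f_l)=\lim_ja_{j,l}$ for every $l$, and this determines $\nu$. $\square$

When the fixed measure is unique, almost invariant functions are almost independent of any given function. We need this in a form which is stable under perturbation.

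**3.2. Lemma.** *Suppose that $M(\phi)=\{\mu\}$. Given a finite set $E\subset C(\Sigma_A)$ and $\varepsilon>0$, there is $\delta>0$ such that*
$$|\nu(qf)-\nu(q)\mu(f)|\leq\varepsilon,\qquad f\in E,$$
*whenever $\|\psi-\phi\|\leq\delta$, $\nu\in M(\psi)$, and $q$ is continuous with $0\leq q\leq1$ and $\|\partial q\|\leq\delta$.*

*Proof.* Otherwise take counterexamples $(\psi_k,\nu_k,q_k)$ with $\delta\to0$, and assume that $q_k\nu_k$ converges weak\* to a positive measure $\xi$. For continuous $f$,
$$\mathcal L_{\psi_k}(q_kf)-q_k\mathcal L_\phi f=\mathcal L_{\psi_k}(f\,\partial q_k)+q_k(\mathcal L_{\psi_k}-\mathcal L_\phi)f\longrightarrow0$$
uniformly. Integrating against $\nu_k$ gives $\xi(f)=\xi(\mathcal L_\phi f)$. Thus $\xi=\xi(1)\mu$, contrary to the choice of the sequence. $\square$

The next lemma is of Rokhlin type. Its proof selects the least word in a window with respect to a random order, a device known in string matching as winnowing [16].

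**3.3. Lemma.** *Let $\phi<0$ and $\mu\in M(\phi)$. Given $m\geq1$ and $\delta>0$, there are continuous functions $p^1,\dots,p^m\geq0$ with sum $1$ such that*
$$\|\partial p^s\|\leq\delta,\qquad|\mu(p^s)-1/m|\leq\delta,\qquad s=1,\dots,m,$$
*and such that, outside a set of $\mu$-measure at most $\delta$, every $p^s$ takes only the values $0$ and $1$.*

*Proof.* Choose an integer $J\geq1/\delta$, and then $N>J$ with $2J/(N+J)\leq\delta/4$. By (2.2.iii), the following hold for a sufficiently large $\ell$.

First, outside a set of measure $\delta/4$, the words $x_i\dots x_{i+\ell-1}$, $0\leq i<N+J$, are distinct. Indeed, the exceptional sets decrease with $\ell$ to a finite set.

Second, for every word $w$ of length $\ell$,
$$\sum_{i<N}\mu(\sigma^{-i}[w])=\sum_{i<N}\mu(1_{[w]}\mathcal L_\phi^i1)\leq\delta/2 .$$

Given a linear order on the words of length $\ell$, let $\kappa(x)$ be the least of the words $x_i\dots x_{i+\ell-1}$ with $0\leq i<N$. Put
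$$Z=\{x:\kappa(\sigma^ix)=\kappa(x)\text{ for }0\leq i<J\}.$$
If the $N+J$ words above are distinct and the least of them starts at a position in $[J,N)$, then $x\in Z$. For a fixed nonexceptional $x$ and a uniformly random order, this has probability $(N-J)/(N+J)\geq1-\delta/4$. We may thus fix an order for which $\mu(Z)\geq1-\delta/2$.

The fibres of $\kappa$ are clopen and have measure at most $\delta/2$. Group them into a partition $B_1,\dots,B_m$ with $|\mu(B_s)-1/m|\leq\delta/2$, and put $p^s=J^{-1}(1_{B_s})^{(J)}$. Then $\|\partial p^s\|\leq1/J$, and $p^s=1_{B_s}$ on $Z$. $\square$

We now let a sequence of such partitions, on longer and longer scales, play the role of the successive states of an inhomogeneous Markov chain. The resulting simplex is identified by an approximate intertwining, of the kind familiar from inductive limits of C\*-algebras.

**3.4. Theorem.** *Suppose that $\phi<0$ and $M(\phi)=\{\mu\}$. Let $K$ be a nonempty metrizable Choquet simplex, and let $(\omega_k)$ be a sequence of positive numbers tending to infinity. Then there is $b\in\mathcal B$ such that $\|b^{(k)}\|\leq\omega_k$ for all $k\geq1$ and $M(\phi+b)$ is affinely homeomorphic to $K$.*

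*Proof.* By a theorem of Lazar and Lindenstrauss [12], every metrizable Choquet simplex is the inverse limit of a sequence of finite dimensional simplices and affine maps. So we may assume that
$$K=\Big\{(z_j)\in\prod_{j\geq1}\Delta_j: z_j=T_jz_{j+1}\text{ for all }j\Big\},$$
where $\Delta_j$ is the set of probability vectors in $\mathbb R^{m_j}$ and $T_j$ is an $m_j\times m_{j+1}$ matrix with columns in $\Delta_j$. Put
$$\varepsilon_j=\frac{2^{-j}}{m_1\cdots m_j},\qquad \Gamma_j=\frac{2m_j}{\varepsilon_j},\qquad T_j'(s,t)=(1-\varepsilon_j)T_j(s,t)+\frac{\varepsilon_j}{m_j}.$$
Then $\sum_{i\geq j}\varepsilon_i\leq2\varepsilon_j$, and $\|T_j'z-T_jz\|_1\leq2\varepsilon_j$ for $z\in\Delta_{j+1}$. Fix a dense sequence $f_1=1,f_2,\dots$ in the unit ball of $C(\Sigma_A)$.

*The induction.* At the beginning of step $j$ we have strictly positive continuous functions $g_j^s$, $1\leq s\leq m_j$, with $\mu(g_j^s)=1$, and partitions of unity $(p_i^s)_{s\leq m_i}$ for $i<j$. We start with $g_1^s=1$. Put
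$$E_j=\{f_1,\dots,f_j\}\cup\{p_i^s:i<j,\ s\leq m_i\},\qquad \underline g_j=\min_{s,x}g_j^s(x).$$
Let $\delta_j$ be given by (3.2) for the set $\{g_j^sf:s\leq m_j,\ f\in E_j\}$ and the tolerance $\varepsilon_j\underline g_j/m_j$. Since the $\omega_k$ are positive and tend to infinity, there is $\theta_j>0$ with
$$\theta_j\leq2^{-j}\min(\delta_1,\dots,\delta_j),\qquad\min(k\theta_j,\,2\log\Gamma_j)\leq2^{-j}\omega_k\quad\text{for all }k\geq1. \tag{3.5}$$

We now choose a continuous partition of unity $(p_j^s)_{s\leq m_j}$. Writing
$$R_j=\sum_sp_j^sg_j^s,\qquad c_j^s=\mu(p_j^sR_j),\qquad\mu_j^s=\frac{p_j^sR_j}{c_j^s}\,\mu,$$
we require that

(a) $\sum_s\|\partial p_j^s\|\leq\theta_i/(2\Gamma_i^2)$ for all $i\leq j$;

(b) $1/(2m_j)\leq c_j^s\leq2$;

(c) $|\mu_j^s(f)-\mu(g_j^sf)|\leq\varepsilon_j$ for all $f\in E_j$;

(d) $\mu_j^s(p_j^s)\geq1-\varepsilon_j$.

A partition given by (3.3) has these properties if $\delta$ is small enough. Indeed, $R_j$ is bounded independently of the partition, and outside a set of measure $\delta$ we have $p_j^sR_j=p_j^sg_j^s$ and $p_j^s(1-p_j^s)=0$. By (3.2), applied with $\psi=\phi$, it follows that
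$$\mu(p_j^sR_jf)\to\mu(g_j^sf)/m_j\quad(f\in E_j),\qquad\mu\big(p_j^s(1-p_j^s)R_j\big)\to0$$
as $\delta\to0$. In particular $c_j^s\to1/m_j$, and (a)–(d) follow.

We complete step $j$ by setting, for $t\leq m_{j+1}$,
$$w_j^t=\sum_s\frac{T_j'(s,t)}{c_j^s}\,p_j^s,\qquad g_{j+1}^t=w_j^tR_j .$$
The functions $g_{j+1}^t$ are strictly positive, and
$$g_{j+1}^t\,\mu=\sum_sT_j'(s,t)\,\mu_j^s. \tag{3.6}$$
Thus $\mu(g_{j+1}^t)=1$, and the induction can continue.

*The function $b$.* Put $W_j=\sum_tp_{j+1}^tw_j^t$. Then $R_1=1$ and $R_{j+1}=W_jR_j$. By (b), the coefficients $T_j'(s,t)/c_j^s$ lie in $[\Gamma_j^{-1},\Gamma_j]$, and hence so do the values of $w_j^t$ and $W_j$. By (a), at steps $j$ and $j+1$,
$$\|\partial\log W_j\|\leq\Gamma_j^2\Big(\sum_s\|\partial p_j^s\|+\sum_t\|\partial p_{j+1}^t\|\Big)\leq\theta_j ,$$
and likewise $\|\partial\log w_j^t\|\leq\theta_j$. We may therefore define
$$b=\sum_{j\geq1}\partial\log W_j\in\mathcal B,\qquad\psi=\phi+b .$$
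Since $(\partial\log W_j)^{(k)}=\log W_j-\log W_j\circ\sigma^k$, (3.5) gives
$$\|b^{(k)}\|\leq\sum_j\min(k\theta_j,\,2\log\Gamma_j)\leq\omega_k.$$

*A map from $K$ to $M(\psi)$.* For $z\in\Delta_j$ let $\Phi_j(z)$ be the probability measure $\sum_sz(s)g_j^s\mu$. By (3.6) and (c),
$$|\Phi_{j+1}(z)(f)-\Phi_j(T_jz)(f)|\leq3\varepsilon_j,\qquad z\in\Delta_{j+1},\ f\in E_j. \tag{3.7}$$
So for $z=(z_j)\in K$ the weak\* limit $\Phi(z)=\lim_j\Phi_j(z_j)$ exists, and
$$|\Phi(z)(f)-\Phi_j(z_j)(f)|\leq6\varepsilon_j,\qquad f\in E_j. \tag{3.8}$$
The map $\Phi$ is affine, and it is continuous by (3.8).

By (2.1), the measure $g_{j+1}^t\mu$ belongs to $M(\phi+\partial\log g_{j+1}^t)$. Moreover
$$\phi+\partial\log g_{j+1}^t=\phi+\sum_{i<j}\partial\log W_i+\partial\log w_j^t\longrightarrow\psi$$
in norm, uniformly in $t$. Hence $\mathcal L_\psi^*\Phi_j(z_j)-\Phi_j(z_j)\to0$ in norm, and $\Phi(z)\in M(\psi)$.

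*Injectivity.* By (d), $\mu_j^{s'}(p_j^s)$ is within $\varepsilon_j$ of $1$ if $s'=s$, and within $\varepsilon_j$ of $0$ otherwise. So (3.6) gives
$$|\Phi_{j+1}(z_{j+1})(p_j^s)-z_j(s)|\leq3\varepsilon_j.$$
As $p_j^s\in E_{j+1}$, (3.8) now yields $|\Phi(z)(p_j^s)-z_j(s)|\leq6\varepsilon_j$. If $\Phi(z)=\Phi(z')$, then
$$\|z_j-z_j'\|_1\leq12m_j\varepsilon_j\longrightarrow0.$$
The left side is nondecreasing in $j$, because each $T_j$ is a contraction for $\|\cdot\|_1$. Hence $z=z'$.

*Surjectivity.* Let $\nu\in M(\psi)$. The measure $\nu_j=R_j^{-1}\nu$ has mass at most $1/\underline g_j$. By (2.1), it is fixed by the adjoint of Ruelle's operator for
$$\psi-\partial\log R_j=\phi+\sum_{i\geq j}\partial\log W_i,$$
and this function is within $\delta_j$ of $\phi$ by (3.5). Also $\|\partial p_j^s\|\leq\delta_j$, and $\nu(f)=\sum_s\nu_j(p_j^sg_j^sf)$. The choice of $\delta_j$, applied to $\nu_j/\nu_j(1)$, therefore gives
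$$\Big|\nu(f)-\sum_s\nu_j(p_j^s)\,\mu(g_j^sf)\Big|\leq\varepsilon_j,\qquad f\in E_j .$$
Taking $f=1$ shows that $|\nu_j(1)-1|\leq\varepsilon_j$. So the vector $y_j\in\Delta_j$ with entries $\nu_j(p_j^s)/\nu_j(1)$ satisfies $|\nu(f)-\Phi_j(y_j)(f)|\leq2\varepsilon_j$ for $f\in E_j$. By (3.7),
$$|\nu(f)-\Phi_i(T_i\cdots T_{j-1}y_j)(f)|\leq6\varepsilon_i,\qquad i<j,\ f\in E_i .$$
Pass to a subsequence of $j$'s along which $T_i\cdots T_{j-1}y_j$ converges for every $i$, say to $z_i$. Then $z=(z_i)\in K$, and $|\nu(f)-\Phi_i(z_i)(f)|\leq6\varepsilon_i$ for $f\in E_i$. Thus $\nu=\Phi(z)$.

Being a continuous affine bijection between compact Hausdorff convex sets, $\Phi$ is an affine homeomorphism. $\square$

For constant $\phi$, this theorem shows that Bowen's bound in (2.4) cannot be relaxed. To treat Berbee's bound we adapt the potentials of Hofbauer [8], also used in [17]. His fixed point is replaced by several subshifts of positive entropy, which makes the potential strictly negative.

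**3.9. Proposition.** *Let $q\geq1$, and let $(v_k)$ be a nonincreasing sequence tending to $0$ with $\sum_ke^{-v_1-\dots-v_k}<\infty$. Then there is a continuous $\phi<0$ such that $\operatorname{var}_k\phi\leq v_k$ for all large $k$ and $M(\phi)$ has exactly $q$ extreme points.*

*Proof.* A symbol with two successors is the base of two different first-return loops $u$ and $w$. For $i=1,\dots,q$, let $Y_i$ consist of all shifts of infinite concatenations of $uw^{2i-1}$ and $uw^{2i}$. The base symbol marks the beginning of each loop, so the $Y_i$ are pairwise disjoint irreducible subshifts of finite type, with entropies $h_i>0$.

By Perron–Frobenius theory, $Y_i$ has $O(e^{th_i})$ words of length $t$. It also carries exactly one probability measure $\eta_i$ fixed by the adjoint of its own Ruelle operator for the constant potential $-h_i$.

Let $U_i$ be the union of the cylinders of length $m$ which meet $Y_i$. Take $m$ so large that $Y_i=\bigcap_{k\geq0}\sigma^{-k}U_i$ and that no word of length $m-1$ occurs in two of the $Y_i$. The $U_i$ are then disjoint, and $\sigma(U_i)\cap U_j=\emptyset$ for $i\neq j$. Put $U=\bigcup_iU_i$ and $\tau(x)=\inf\{t\geq0:\sigma^tx\notin U\}$. With $v_\infty=0$ and a constant $B>0$ to be chosen, define
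$$\phi(x)=\begin{cases}-h_i-v_{m+\tau(x)},&x\in U_i,\\-B,&x\notin U.\end{cases}$$
If $x$ and $y$ share their first $k\geq m$ coordinates and $\tau(x)\neq\tau(y)$, then $m+\tau(x)$ and $m+\tau(y)$ both exceed $k$. Hence $\operatorname{var}_k\phi\leq v_k$ for $k\geq m$.

Write $\mathcal L=\mathcal L_\phi=P+Q$, where $Pf=\mathcal L(1_Uf)$. If $y,\sigma y,\dots,\sigma^{t-1}y$ lie in $U$, they lie in a single $U_i$, and $y_0\dots y_{t-1}$ is a word of $Y_i$. So there is $C\geq1$, independent of $B$, such that for all $t\geq0$
$$\|P^t1\|\leq C,\qquad\sup_{x\notin U}P^t1(x)\leq r_t:=Ce^{-v_{m+1}-\dots-v_{m+t}} .$$
By hypothesis $R=\sum_{t\geq0}r_t$ is finite. Choose $B$ with $ne^{-B}R\leq1/2$.

Put $a_k=\sup_{x\notin U}\mathcal L^k1(x)$, so that $\|Q\mathcal L^k1\|\leq ne^{-B}a_k$. The identity
$$\mathcal L^k=P^k+\sum_{t<k}P^tQ\mathcal L^{k-1-t}$$
gives $a_k\leq r_k+ne^{-B}\sum_{t<k}r_ta_{k-1-t}$. Summing over $k\leq N$ and letting $N\to\infty$, we find that $\sum_ka_k\leq2R$. The same identity now gives $\|\mathcal L^k1\|\leq2C$ for all $k$.

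Since $\phi=-h_i$ on $Y_i$, we have $\mathcal L^*\eta_i\geq\eta_i$. The measures $(\mathcal L^*)^k\eta_i$ therefore increase, with masses at most $2C$, to a nonzero fixed measure $\nu_i$ carried by $\bigcup_k\sigma^{-k}Y_i$. These $q$ sets are disjoint.

Finally let $\nu\in M(\phi)$. Since $\nu\{x:\sigma^kx\notin U\}\leq a_k$, the Borel–Cantelli Lemma shows that $\nu$ is carried by $\bigcup_{i,k}\sigma^{-k}Y_i$. Its restriction to $Y_i$ is fixed by the adjoint Ruelle operator of $Y_i$, and so equals $c_i\eta_i$ for some $c_i\geq0$. Its restriction to $\sigma^{-k}Y_i$ is then $c_i(\mathcal L^*)^k\eta_i$. Hence $\nu=\sum_ic_i\nu_i$, and the extreme points of $M(\phi)$ are the $q$ measures $\nu_i/\nu_i(1)$. $\square$

## 4. Preliminaries on gauge actions

Let $S_1,\dots,S_n$ be the canonical generators of $\mathcal O_A$, and write $S_w=S_{w_0}\cdots S_{w_{k-1}}$ for a word $w$ of length $k$. We regard $C(\Sigma_A)$ as a subalgebra of $\mathcal O_A$ by identifying $1_{[w]}$ with $S_wS_w^*$. The canonical conditional expectation $G:\mathcal O_A\to C(\Sigma_A)$ fixes these projections and annihilates $S_uS_w^*$ when $u\neq w$.

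For a strictly positive $H\in C(\Sigma_A)$, let $\gamma^H$ be the one-parameter automorphism group with $\gamma_t^H(S_j)=H^{it}S_j$. A state $\chi$ is a KMS$_\beta$ state, where $\beta\in\mathbb R$, if $\chi(ab)=\chi(b\,\gamma^H_{i\beta}(a))$ for all $b$ and all entire $a$. For fixed $\beta$ these states, if there are any, form a metrizable Choquet simplex [3: 5.3.30].

We need the following known result, which holds for the C\*-algebra of any surjective local homeomorphism of a compact metric space. See [15: II.5.4] and [11: Section 3], in particular Corollary 3.3 there. For $H>1$ and $\beta>0$ see also [7: 9.6].

**4.1. Theorem.** *The restriction to $C(\Sigma_A)$ of a KMS$_\beta$ state for $\gamma^H$ belongs to $M(-\beta\log H)$. Conversely, $\nu\circ G$ is a KMS$_\beta$ state for every $\nu\in M(-\beta\log H)$. If $(\log H)^{(k)}(x)\neq0$ whenever $k\geq1$ and $\sigma^kx=x$, then these two maps are inverse to each other.*

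In the last case, which includes every $H>1$, both maps are affine homeomorphisms.

## 5. KMS states

We can now state our main result. Part (i) is included for completeness; for primitive $A$ it is contained in [6, 7, 11].

**5.1. Theorem.** *Let $A$ be an irreducible zero-one matrix which is not a permutation matrix, and let $H$ be a strictly positive continuous function on $\Sigma_A$.*

(i) *The action $\gamma^H$ has a KMS$_\beta$ state if and only if $\lambda(-\beta\log H)=1$. If $H>1$, this holds for exactly one real number $\beta=\beta_H$, which is positive, and there are no ground states.*

(ii) *Suppose that $\lambda(-\beta\log H)=1$ and that $\beta\log H$ is moderate. Then $\gamma^H$ has exactly one KMS state, all real inverse temperatures being counted. It is $\nu\circ G$, where $\nu$ is the only element of $M(-\beta\log H)$.*

(iii) *Suppose that $H>1$. For every nonempty metrizable Choquet simplex $K$ and every $\varepsilon>0$, there is a continuous $H'>1$ with*
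$$\|H'-H\|<\varepsilon,\qquad\log H'-\log H\in\mathcal B,\qquad\beta_{H'}=\beta_H,$$
*such that the set of KMS states of $\gamma^{H'}$ is affinely homeomorphic to $K$. If $\gamma^H$ has only one KMS state and $(\omega_k)$ is a positive sequence tending to infinity, one may also require that*
$$\|(\log H'-\log H)^{(k)}\|\leq\omega_k\quad\text{for all }k\geq1 .$$

(iv) *Let $\beta>0$ and $q\geq1$, and let $(v_k)$ be a nonincreasing sequence tending to $0$ with $\sum_ke^{-\beta(v_1+\dots+v_k)}<\infty$. Then there is a continuous $H'>1$, with $\beta_{H'}=\beta$ and $\operatorname{var}_k\log H'\leq v_k$ for all large $k$, such that $\gamma^{H'}$ has exactly $q$ extremal KMS states.*

*Proof.* (i) The assertions on KMS states follow from (4.1), (2.2.ii) and (2.2.iv). Let $\delta$ be the generator of $\gamma^H$. A ground state $\chi$ satisfies $-i\chi(a^*\delta(a))\geq0$ on the domain of $\delta$. Taking $a=S_j^*$ and summing over $j$ gives $\chi(\log H)\leq0$, which is impossible when $H>1$.

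(ii) The function $\phi=-\beta\log H$ is moderate, so $\phi^{(N)}<0$ for some $N$ by (2.7). In particular $\beta\neq0$, and $\log H$ has nonzero sum over every periodic orbit. By (2.2.iv) and part (i), $\beta$ is the only inverse temperature at which a KMS state exists. By (2.5), $M(\phi)$ is a single point, and (4.1) applies.

(iii) Put $\beta=\beta_H$. By (3.1) there is a negative function $\phi\in-\beta\log H+\mathcal B$, as close to $-\beta\log H$ as we wish, for which $M(\phi)$ is a single point. Apply (3.4) to $\phi$, with a sequence whose first term is small, and put
$$H'=e^{-(\phi+b)/\beta}.$$
If both perturbations are small enough, then $H'>1$ and $\|H'-H\|<\varepsilon$. By part (i) and (4.1), $\beta_{H'}=\beta$, and the KMS states of $\gamma^{H'}$ form a simplex affinely homeomorphic to $M(\phi+b)$, hence to $K$.

If $\gamma^H$ has only one KMS state, take $\phi=-\beta\log H$ and apply (3.4) with the sequence $(\beta\omega_k)$, decreasing its first term if necessary.

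(iv) Apply (3.9) to the sequence $(\beta v_k)$, put $H'=e^{-\phi/\beta}$, and use part (i) and (4.1). $\square$

Elements of $\mathcal B$ have integral zero for every invariant measure. So in (iii) the functions $H$ and $H'$ have the same products along periodic orbits, and $t\log H$ and $t\log H'$ have the same pressure and the same equilibrium states for every real $t$. Starting from a constant $H$, for instance, one obtains an arbitrary simplex of KMS states although the measure of maximal entropy is the only equilibrium state.

The optimality of (ii) may be stated as follows.

**5.2. Corollary.** *Fix $A$ as above, a number $\beta>0$, a nondecreasing positive sequence $(\omega_k)$, and a nonincreasing sequence $(v_k)$ tending to $0$. The following are equivalent.*

(a) *The action $\gamma^H$ has a unique KMS state whenever $H>1$, $\beta_H=\beta$, and $\log H=f+g$, with $f$ and $g$ continuous, $D_k(f)=O(\omega_k)$, and $\operatorname{var}_kg\leq v_k$ for all large $k$.*

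(b) *The sequence $(\omega_k)$ is bounded and $\sum_ke^{-\beta(v_1+\dots+v_k)}=\infty$.*

*Proof.* Changing finitely many $v_k$ does not affect the divergence of the series, so (b) implies (a) by (5.1.ii).

If the series converges, then (5.1.iv) with $q=2$ contradicts (a), taking $f=0$. If $(\omega_k)$ is unbounded, apply (5.1.iii) to the constant $H=r(A)^{1/\beta}$, with $K$ a segment. The resulting $H'$ has $D_k(\log H')\leq2\omega_k$, and so contradicts (a), taking $g=0$. $\square$

For example, the bound $\operatorname{var}_k\log H\leq c/k$ for large $k$ forces uniqueness at inverse temperature $\beta>0$ precisely when $\beta c\leq1$.

Two finer questions are not settled here. One is whether (5.1.iv) holds with infinite dimensional simplices for every such sequence $(v_k)$. The other concerns functions such as Thomsen's [17], which do not satisfy $H>1$ and have KMS states on a half-line of inverse temperatures: we have not determined how the simplex can vary along that half-line.
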